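\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\per}{\operatorname{per}}
\newcommand{\str}{\operatorname{str}}
\newcommand{\op}{{\operatorname{op}}}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D_{\mathrm{fd}}}
\newcommand{\G}{\Gamma}
\renewcommand{\L}{\Lambda}
\newcommand{\m}{\mathfrak m}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{definition}
\newtheorem{defin}[lem]{Definition}
\newtheorem{rem}[lem]{Remark}

\begin{document}

\title{Cluster mutation for arbitrary cluster tilting objects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
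In the cluster category of an acyclic quiver, mutation of cluster tilting objects induces matrix mutation. The known extension to general quivers with potential covers only the objects that can be reached from the initial one. We remove this restriction. For any quiver without loops or cycles of length two, with a generic potential, the mutation rule holds at every silting object over the Ginzburg algebra. It also holds, over any algebraically closed field, whenever the Jacobian algebra has the least possible finite dimension. It then holds at every cluster tilting object of the generalized cluster category. An example shows that the rule can hold throughout one mutation class while another class has cycles of length two.
\end{abstract}

\maketitle

\section*{Introduction}

The cluster algebras of Fomin and Zelevinsky \cite{fz1} are produced by a recursion in which a quiver is repeatedly changed by matrix mutation. For acyclic quivers this recursion is modelled by the cluster categories of \cite{bmrrt}, where cluster tilting objects take the place of clusters. Buan, Marsh and Reiten \cite{bmr} proved that the quiver of \emph{every} cluster tilting object has no loops and no cycles of length two, and that replacing one summand changes this quiver by matrix mutation.

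Their theorem has since been extended in two ways. Buan, Iyama, Reiten and Scott \cite{birs} obtained the mutation rule in any Hom-finite 2-Calabi--Yau category, provided that no cluster tilting object has loops or cycles of length two. This proviso has been checked for special families, such as categories of modules over preprojective algebras \cite{gls,birs}. In general it is kept as a hypothesis; see \cite{gp} for a recent account. In the other direction, Derksen, Weyman and Zelevinsky \cite{dwz1} showed that over an uncountable field every quiver without loops or cycles of length two has a non-degenerate potential. By work of Amiot \cite{am}, Keller and Yang \cite{ky} and Plamondon \cite{p1}, such a potential gives a category in which the rule holds for the objects that are \emph{reachable} from the initial one by mutation.

For an acyclic quiver all cluster tilting objects are reachable. This already fails for the Markov quiver \cite{p2}. Non-degeneracy is a condition on one mutation class, and the arguments just mentioned proceed by induction along mutations, so they give no information about the other classes.

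In this paper we prove the mutation rule without any assumption of reachability. Our main result applies to every quiver without loops or cycles of length two and to every silting object over the Ginzburg algebra, as soon as the potential is generic. This includes the quivers that have no finite dimensional Jacobian algebra \cite{ct}. For those that do have one, genericity can be replaced by a finite condition, which can be met over any algebraically closed field: the Jacobian algebra should have the least possible dimension. In that case the theorem of \cite{bmr} holds in its original form in Amiot's cluster category, and the proviso of \cite{birs} is satisfied. We also construct a cluster category in which the rule holds on one whole mutation class, although another class contains a quiver with a cycle of length two. So the main result cannot be deduced from the reachable case by a general principle.

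The proof shows that a loop or a cycle of length two at a silting object is detected by the trace of a cycle of the \emph{initial} quiver on an infinitesimal family of dg modules. We then add such cycles to the potential. For this we use the description of dg modules as critical points of a Chern--Simons function, which goes back to Ginzburg \cite{gi} and to Kontsevich and Soibelman \cite{ks}. Traces were used to exclude loops by Lenzing \cite{le} and by Igusa, Liu and Paquette \cite{ilp}. The space of cycles modulo commutators was used to exclude cycles of length two along sequences of mutations in \cite{dwz1,tv}.

Section 1 contains the background and the precise statements. In Section 2 we study deformations of dg modules, and in Section 3 their traces. Loops and cycles of length two are excluded in Section 4, and the proof of the main result is completed in Section 5. Section 6 treats the connection with cluster algebras and the example.

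\section{Preliminaries}

\subsection{Quivers with potential}
Throughout, $K$ is an algebraically closed field and $Q$ is a finite quiver without loops, with vertices $1,\dots,n$. Paths are composed from right to left, and modules are left modules. We write $\ell$ for the span of the trivial paths $e_i$, and $\m$ for the ideal generated by the arrows. A \emph{cycle} is a closed path of positive length, taken up to rotation. A \emph{potential} is a possibly infinite linear combination $W=\sum_c w_c c$ of cycles. The \emph{Jacobian algebra} $\L(W)$ is the quotient of the complete path algebra by the closure of the ideal generated by the cyclic derivatives $\partial_aW$; see \cite{dwz1}.

\begin{defin}
A potential $W$ is \emph{generic} if the coefficients $w_c$ of all cycles are algebraically independent over the prime field. It is \emph{minimal} if $\L(W)$ is finite dimensional and $\dim\L(W)\le\dim\L(W')$ for every potential $W'$ on $Q$.
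\end{defin}

Generic potentials exist on every quiver if $K$ has infinite transcendence degree, for instance if $K$ is uncountable. Minimal potentials exist as soon as one Jacobian algebra of $Q$ is finite dimensional. By part (b) below, they then form a non-empty Zariski open set, defined by a condition on finitely many coefficients.

\begin{lem}\label{min}
Let $W$ be minimal and put $D=\dim\L(W)$.
\begin{itemize}
\item[(a)] We have $\dim\L(W')/\m^D\ge D$ for every potential $W'$ on $Q$ over any extension field of $K$.
\item[(b)] A potential $W'$ over $K$ is minimal if and only if $\dim\L(W')/\m^{D+1}\le D$.
\end{itemize}
\end{lem}

\begin{proof}
The numbers $\dim\L(W')/\m^r$, for $r\ge1$, are positive and increase strictly until they reach $\dim\L(W')$. Hence, if the $r$-th number is less than $r$, it equals $\dim\L(W')$. This gives (b), and it gives (a) over $K$. The inequality in (a) says that certain minors, which are polynomials in finitely many coefficients of $W'$, vanish. Since $K$ is infinite, they vanish identically.
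\end{proof}

\subsection{Ginzburg algebras and silting objects}
Let $\widetilde Q$ be the graded quiver with the arrows $a$ of $Q$ in degree $0$, a reversed arrow $a^*$ of degree $-1$ for each $a$, and a loop $\theta_i$ of degree $-2$ at each vertex. Put $\theta=\sum\theta_i$. The \emph{Ginzburg algebra} $\G$ is the complete graded path algebra of $\widetilde Q$, with differential
$$d_\G a=0,\qquad d_\G a^*=\partial_aW,\qquad d_\G\theta=\sum_a(aa^*-a^*a).$$
Thus $H^0\G=\L(W)$. Let $\per\G$ be the perfect derived category, and let $\D$ be the derived category of dg modules with finite dimensional total cohomology. We use the following facts from \cite{ky,ke}. The category $\per\G$ is Krull--Schmidt and contains $\D$. The category $\D$ is generated by the simple modules $S_1,\dots,S_n$, and it is 3-Calabi--Yau. In particular $\dim\Ext^m(X,Y)=\dim\Ext^{3-m}(Y,X)$ for $X,Y$ in $\D$.

An object $P$ of $\per\G$ is \emph{silting} if $\Hom(P,P[m])=0$ for $m>0$ and $P$ generates $\per\G$ as a thick subcategory. We take silting objects to be basic. By \cite{ai} we then have $P=P_1\amalg\dots\amalg P_n$, and the classes of the indecomposable summands $P_i$ form a basis of $K_0(\per\G)$. Moreover, $P$ defines a t-structure on the derived category, whose heart is identified by $\Hom(P,-)$ with the category of modules over $E=\End(P)^{\op}$.

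The local ring $\End(P_i)$ acts on the non-zero finite dimensional space $\bigoplus_{j,m}\Hom(P_i,S_j[m])$, so its residue ring is $K$. Let $X_i$ be the object of the heart given by the $i$-th simple $E$-module. Then $\RHom(P_j,X_i)$ is $K$ for $j=i$ and $0$ otherwise. Since $P$ generates $\per\G$, the $X_i$ lie in $\D$.

The \emph{quiver} $Q_P$ of $P$ is the quiver of $E$. It has $\dim\Ext^1(X_i,X_j)$ arrows from $i$ to $j$. If $W$ has no terms of length two, then $Q_\G=Q$.

Let $\bar P$ be a direct summand of $P$. Replace each remaining summand $P_k$ by the cone of its minimal left $\add\bar P$-approximation. If these approximations exist, the result is again silting \cite[Theorem 2.31]{ai}. When only one summand $P_k$ is replaced, it is called the \emph{left mutation} of $P$ at $k$. Right mutation is defined dually.

\subsection{Cluster categories}\label{cc}
Assume that $\L(W)$ is finite dimensional. Then the \emph{cluster category} $\C=\per\G/\D$ is Hom-finite and 2-Calabi--Yau \cite{am,ky}. For acyclic $Q$ it is the category of \cite{bmrrt}. An object of $\per\G$ is \emph{two-term} if it is the cone of a map in $\add\G$. The quotient functor is fully faithful on two-term objects, and it induces a bijection from the two-term silting objects to the cluster tilting objects of $\C$. Under this bijection, two cluster tilting objects that differ in one summand correspond to silting objects related by a left or right mutation. See \cite{am,by,iy} for these facts.

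\subsection{Matrix mutation}
Let $B_P=(b_{ij})$, where $b_{ij}$ is the number of arrows $i\to j$ in $Q_P$ minus the number of arrows $j\to i$. This matrix determines $Q_P$ when there are no loops and no cycles of length two. Write $[b]_+=\max(b,0)$. The \emph{mutation} $\mu_k(B_P)=(b'_{ij})$ of \cite{fz1} is given by
$$b'_{ij}=\begin{cases}-b_{ij}&\text{if $k\in\{i,j\}$,}\\ b_{ij}+[-b_{ik}]_+b_{kj}+b_{ik}[b_{kj}]_+&\text{otherwise.}\end{cases}$$

\subsection{Main result}
The following is proved in Section 5.

\begin{thm}\label{main}
Let $Q$ be a quiver without loops or cycles of length two, and let $W$ be a generic or a minimal potential. Let $P$ be any silting object of $\per\G$.
\begin{itemize}
\item[(a)] The quiver $Q_P$ has no loops and no cycles of length two.
\item[(b)] For every vertex $k$, the left and the right mutation of $P$ at $k$ exist. If $P'$ is either of them, then $B_{P'}=\mu_k(B_P)$.
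\end{itemize}
\end{thm}

Together with Subsection \ref{cc}, this gives the statement for cluster categories.

\begin{cor}\label{cluster}
Let $Q$ be as above and let $W$ be minimal. Then no cluster tilting object of $\C$ has loops or cycles of length two in its quiver. If $\bar T\amalg M$ and $\bar T\amalg M^*$ are two different cluster tilting objects, with $M$ and $M^*$ indecomposable, then their quivers are related by matrix mutation at the vertex of $M$.
\end{cor}

An acyclic quiver has only the potential $0$, which is minimal. In that case the corollary is the main theorem of \cite{bmr}. For a quiver without finite dimensional Jacobian algebras, Theorem \ref{main} needs a field large enough to carry a generic potential, and we make no claim about smaller fields.

Our second result, proved in Section 6, shows that one mutation class does not control the others.

\begin{thm}\label{example}
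Let $K$ have characteristic zero. There is a quiver with potential on five vertices, with finite dimensional Jacobian algebra, whose cluster category has cluster tilting objects $T$ and $T'$ with the following properties.
\begin{itemize}
\item[(a)] The quivers of all objects reachable from $T'$ have no loops and no cycles of length two, and they obey the mutation rule.
\item[(b)] The quiver of $T$ has a cycle of length two.
\end{itemize}
\end{thm}

\section{Deformations of dg modules}

In this section $W$ is arbitrary. We describe the deformations of an object of $\D$ as the critical points of a function on a finite dimensional space. The ring of coefficients $R$ is always $K$, $K[[t]]$ or
$$A=K[\alpha,\beta]/(\alpha^2,\beta^2).$$
Over $R$ we may replace $W$ by any potential with coefficients in $R$ that reduces to $W$, and change $d_\G$ accordingly. Unless another potential is mentioned, $W$ is kept.

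\subsection{Critical points}
Let $M$ be a finite dimensional graded $\ell$-module. A \emph{point} $x$ on $M$ consists of an $\ell$-linear map $d$ of degree $1$, together with a map $x(\gamma)\colon e_iM\to e_jM$ of degree $\deg\gamma$ for each arrow $\gamma\colon i\to j$ of $\widetilde Q$. It is \emph{nilpotent} if all sufficiently long paths act as zero. We only consider points over $R$ whose reduction to $K$ is nilpotent. All infinite sums of paths then converge, so $x(\gamma)$ is defined for every $\gamma\in\G$. Using graded commutators, put
$$F_x(\gamma)=[d,x(\gamma)]-x(d_\G\gamma),\qquad \Phi(x)=(d^2,F_x).$$
The point $x$ is a dg module exactly when $\Phi(x)=0$. A \emph{deformation} of a nilpotent dg module $x_0$ is a dg module over $R$ that reduces to $x_0$.

Let $\str$ denote the supertrace, and define
$$w(x)=\str\Big(x(W)-\sum_a x(a^*)[d,x(a)]-x(\theta)d^2\Big).$$
The rule $\str(fg)=(-1)^{|f||g|}\str(gf)$ shows that the derivative of $w$ at $x$ in the direction $\dot x$ is
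\begin{equation}\label{grad}
-\str\Big(\dot x(\theta)d^2+\sum_a\dot x(a^*)F_x(a)+\sum_a\dot x(a)F_x(a^*)+\dot d\,F_x(\theta)\Big).
\end{equation}
Hence the dg modules are the critical points of $w$, and on them $w(x)=\str x(W)$.

\begin{lem}\label{value}
If $x$ is a deformation over $A$, then $\str x(W)=0$.
\end{lem}

\begin{proof}
Write $x=x'+\beta x''$, with $x'$ and $x''$ over $K[\alpha]/(\alpha^2)$. Since $x'$ is critical, we have $w(x)=w(x')$. In the same way $w(x')=w(x_0)$, and $w(x_0)=0$ because $x_0$ is nilpotent.
\end{proof}

\subsection{Extensions}
Let $M$ and $N$ be finite dimensional nilpotent dg modules. Let $C^m(M,N)$ be the space of pairs $(g,h)$, where $g\colon M\to N$ is $\ell$-linear of degree $m$, and $h\colon\G\to\Hom_K(M,N)$ is a continuous derivation of degree $m-1$ vanishing on $\ell$. Such a derivation is given by arbitrary values on the arrows of $\widetilde Q$. Put
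\begin{equation}\label{delta}
\delta(g,h)=\Big([d,g],\ \gamma\mapsto[d,h(\gamma)]+(-1)^m h(d_\G\gamma)-(-1)^m[g,\gamma]\Big).
\end{equation}

\begin{lem}\label{complex}
The cohomology of this complex is $\Ext^*(M,N)$. Every object of $\D$ is isomorphic to a finite dimensional nilpotent dg module.
\end{lem}

\begin{proof}
Let $\Omega$ be the kernel of $\G\otimes_\ell M\to M$, and let $U$ be the span of the arrows of $\widetilde Q$. The map $\gamma\otimes u\otimes v\mapsto\gamma u\otimes v-\gamma\otimes uv$ identifies $\G\otimes_\ell U\otimes_\ell M$ with $\Omega$ as a graded module. This is clear when $M$ is simple as a graded module, and follows in general by induction on the length. Since $\G$ lives in non-positive degrees, filtering by the degrees of the generators shows that $\G\otimes_\ell M$ and $\Omega$ are cofibrant. Applying $\Hom_\G(-,N)$ to the cone of $\Omega\to\G\otimes_\ell M$ gives the complex above.

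The cocycles in $C^1(M,N)$ are the triangular dg module structures on $N\oplus M$ extending the given ones, and such a structure is the extension with the corresponding class. So the objects isomorphic to finite dimensional nilpotent dg modules are closed under extensions. They include all $S_i[m]$, which proves the second claim.
\end{proof}

Fix a nilpotent dg module $x_0$ on $M$, and write $C^m=C^m(M,M)$ and $Z^m$ for the cocycles. The points on $M$ form the space $C^1$. The map $\Phi$ takes values in $C^2$, and its derivative at $x_0$ is $\delta$. Formula \eqref{grad} identifies $C^2$ with the dual of $C^1$ in such a way that $\Phi$ is the gradient of $w$. Therefore the Hessian $H$ of $w$ at $x_0$ has kernel $Z^1=(\delta C^1)^\perp$.

For any point $x$, let $\delta_x\colon C^2\otimes R\to C^3\otimes R$ be given by \eqref{delta} with $x$ in place of $x_0$. Then
\begin{equation}\label{bianchi}
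\delta_x\Phi(x)=0,
\end{equation}
since $[d,d^2]=0$ and $[d,F_x(\gamma)]+F_x(d_\G\gamma)=[d^2,x(\gamma)]$.

\subsection{Slices}
Suppose that $x_0$ is given as a direct sum of dg modules, so that each $C^m$ is a sum of blocks.

\begin{lem}\label{slice}
There is a subspace $V\subseteq C^1$, which is a sum of subspaces of the blocks, with the following properties.
\begin{itemize}
\item[(a)] It is a complement of $\delta C^0$. Thus the kernel $V^0=V\cap Z^1$ of $H|_V$ is identified with $\Ext^1(M,M)$.
\item[(b)] A point of $x_0+V\otimes R$ reducing to $x_0$ is a deformation if and only if it is a critical point of the restriction of $w$ to $x_0+V$.
\item[(c)] For every deformation $x$ over $K[[t]]$ there is a deformation $x'$ in $x_0+V[[t]]$, for the same potential, such that $\str x'(c)=\str x(c)$ for all cycles $c$. The coefficient of $t$ in $x'$ is the projection to $V$ of that in $x$. If $x$ is block triangular, then so is $x'$.
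\end{itemize}
\end{lem}

\begin{proof}
The subspace $(Z^2)^\perp$ of $Z^1$ has codimension $\dim\Ext^2(M,M)$. By the Calabi--Yau property, it therefore has the same dimension as $\delta C^0$, and this holds in each block. Choose a common complement of these two subspaces in each block, and let $V$ be the sum. Then (a) holds.

We have $V^\perp\cap Z^2=0$. So $\delta_x$ is injective on $V^\perp\otimes R$ whenever $x$ reduces to $x_0$. If $x$ is critical for the restriction of $w$, then $\Phi(x)\in V^\perp\otimes R$, and \eqref{bianchi} gives $\Phi(x)=0$. This proves (b).

For (c), let $(g,h)\in C^0$ and $r\ge1$. We show that $x$ can be changed by $t^r\delta(g,h)$ modulo $t^{r+1}$ without changing the supertraces. For $(g,0)$, conjugate by $1-t^rg$. For $(0,h)$, keep $d$, and define $\hat x$ on the arrows $\gamma$ of $\widetilde Q$, in order of decreasing degree, by
$$\hat x(\gamma)=x(\gamma)+[d,\hat h(\gamma)]+\hat h(d_\G\gamma).$$
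Here $\hat h=t^rh$ on arrows, and $\hat h(\gamma\gamma')=\hat h(\gamma)x(\gamma')+(-1)^{|\gamma|}\hat x(\gamma)\hat h(\gamma')$. Suppose that $\hat x$ is a chain map satisfying the displayed formula on the subalgebra generated by the arrows already treated. For the next arrow $\gamma$, this subalgebra contains $d_\G\gamma$, and so
$$[d,\hat x(\gamma)]=x(d_\G\gamma)+[d,\hat h(d_\G\gamma)]=\hat x(d_\G\gamma).$$
The displayed formula for $\hat x$ then extends to products by the Leibniz rule. Hence $\hat x$ is a dg module, and $\hat x(c)-x(c)=[d,\hat h(c)]$ has supertrace zero.

Now remove the $\delta C^0$-component of the coefficient of $t^r$ for $r=1,2,\dots$ in turn, and pass to the limit. If $x$ is triangular, all pairs $(g,h)$ can be chosen triangular.
\end{proof}

\section{Traces}

In this section $W$ is still arbitrary, and $P$ is a silting object. We show that the cycles of $Q$ detect the loops and the cycles of length two in $Q_P$. Each $X_i$ is represented by a finite dimensional nilpotent dg module.

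If $x$ is a deformation over $A$ and $Z$ is in $\per\G$, then $\RHom(Z,x)$ is a perfect complex of $A$-modules. An endomorphism $\phi$ of $Z$ therefore has a Lefschetz number $\operatorname{Lef}(\phi,x)\in A$. This is the supertrace of the induced map on any finite free complex representing $\RHom(Z,x)$.

\begin{lem}\label{lef}
For every endomorphism $\phi$ of an object $Z$ of $\per\G$, there is an element $\lambda\in\bigoplus_ie_i\G^0e_i$ with $\operatorname{Lef}(\phi,x)=\str x(\lambda)$ for all deformations $x$ over $A$.
\end{lem}

\begin{proof}
The object $Z$ is a direct summand of a dg module $Z'$ that is a finite sum of shifts of modules $\G e_i$ as a graded module. Extend $\phi$ by zero and represent it by a matrix over $\G$. Computing the supertrace on $\Hom_\G(Z',x)$, we see that the alternating sum $\lambda$ of the diagonal entries has the required property.
\end{proof}

\begin{prop}\label{detect}
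\begin{itemize}
\item[(a)] Let $x_0=X_i$, and let $\varphi$ be a linear form on $\Ext^1(X_i,X_i)$. There is a linear combination $c$ of cycles such that $\str x(c)=\alpha\varphi(\xi)$ for all deformations $x=x_0+\alpha\xi$.
\item[(b)] Let $x_0=X_i\amalg X_j$ with $i\ne j$, and let $\varphi$ be a bilinear form on $\Ext^1(X_j,X_i)\times\Ext^1(X_i,X_j)$. There is a linear combination $c$ of cycles such that $\str x(c)=\alpha\beta\varphi(\xi,\eta)$ for all deformations
$$x\equiv x_0+\alpha\xi+\beta\eta\pmod{\alpha\beta}$$
with $\xi\in C^1(X_j,X_i)$ and $\eta\in C^1(X_i,X_j)$.
\end{itemize}
\end{prop}

\begin{proof}
Fix a basis vector in each $\Hom(P_l,X_l)$. A class $\xi\in\Ext^1(X_j,X_i)$ defines a two-dimensional $E$-module. A radical map $p\colon P_i\to P_j$ sends its top to its socle by a scalar $\langle p,\xi\rangle$. If all these scalars vanish, the module is semisimple and $\xi=0$. So every linear form on $\Ext^1(X_j,X_i)$ is of the form $\langle p,-\rangle$. This also holds for $i=j$.

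In both cases, $\RHom(P_i,x)$ reduces to $K$ modulo the maximal ideal of $A$. It is therefore free of rank one and concentrated in degree $0$. In case (b) the same holds for $\RHom(P_j,x)$. We choose generators that lift the fixed basis vectors.

In case (a), choose $p$ with $\varphi=\langle p,-\rangle$. Then $p$ acts on $\RHom(P_i,x)$ by $\alpha\varphi(\xi)$, and we put $\phi=p$.

In case (b) we may assume that $\varphi(\xi,\eta)=\langle p,\xi\rangle\langle q,\eta\rangle$, for maps $p\colon P_i\to P_j$ and $q\colon P_j\to P_i$. Modulo $\beta$, the $\G$-module $x$ has the extension $X_j\oplus\alpha X_i$ of class $\xi$ as a direct summand. Modulo $\alpha$, it has $X_j$ as a direct summand. Hence the map $\RHom(P_j,x)\to\RHom(P_i,x)$ induced by $p$ is multiplication by an element congruent to $\alpha\langle p,\xi\rangle$ modulo $\alpha\beta$. Likewise, $q$ induces $\beta\langle q,\eta\rangle$ modulo $\alpha\beta$. So $\phi=qp$ acts on $\RHom(P_i,x)$ by $\alpha\beta\varphi(\xi,\eta)$.

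In either case, apply Lemma \ref{lef} to $\phi$, and write $\lambda=\lambda_0+c$ with $\lambda_0\in\ell$ and $c\in\m$. The supertrace of $\lambda_0$ lies in $K$, while $\str x(c)$ and $\operatorname{Lef}(\phi,x)$ lie in the maximal ideal. Thus $\str x(c)=\operatorname{Lef}(\phi,x)$. Long cycles act as zero on all these deformations, so $c$ can be taken finite.
\end{proof}

\section{Loops and cycles of length two}

In this section we prove part (a) of Theorem \ref{main}. We first write down the equations for deformations in the slice $V$ of Lemma \ref{slice}. We then treat generic and minimal potentials separately.

\subsection{The local equations}\label{local}
Let $x_0=X_i$. For a cycle $c$, let $L_c$ be the restriction to $V^0\simeq\Ext^1(X_i,X_i)$ of the derivative of $x\mapsto\str x(c)$ at $x_0$. By Proposition \ref{detect}(a),
\begin{equation}\label{span}
\text{the linear forms $L_c$ span the dual of $V^0$.}
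\end{equation}

Now assume that $Q_P$ has no loops, and let $x_0=X_i\amalg X_j$ with $i\ne j$. Write $V=V_0\oplus V_+\oplus V_-$, where $V_0$ is the diagonal part, $V_+\subseteq C^1(X_j,X_i)$ and $V_-\subseteq C^1(X_i,X_j)$. The Hessian is non-degenerate on $V_0$. It pairs $V_+$ with $V_-$, and the kernels of this pairing are
$$V_+^0\simeq\Ext^1(X_j,X_i),\qquad V_-^0\simeq\Ext^1(X_i,X_j).$$

Fix cycles $c_1,\dots,c_r$, and consider the potential $W+\sum y_kc_k$. Its function $w$ is invariant under conjugation. The value at $x_0+u+\xi+\eta$, for $(u,\xi,\eta)\in V_0\oplus V_+\oplus V_-$, is therefore unchanged by $(\xi,\eta)\mapsto(\lambda\xi,\lambda^{-1}\eta)$. So we can write this value as $f(y,u,\xi\otimes\eta)$. Here $f(y,u,z)$ is a power series, affine in $y$, and $z$ ranges over $V_+\otimes V_-$.

By the formal implicit function theorem, the equation $\partial f/\partial u=0$ has a unique solution $u=u(y,z)$ with $u(0,0)=0$. Put
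$$\bar f(y,z)=f(y,u(y,z),z),\qquad \Xi=\frac{\partial\bar f}{\partial z},\qquad T_k=\frac{\partial\bar f}{\partial y_k}.$$
We view $\Xi(y,z)$ as a bilinear form on $V_+\times V_-$. At the origin it equals $H$.

\begin{lem}\label{equations}
\begin{itemize}
\item[(a)] The deformations in the slice, for the potential $W+\sum y_kc_k$, are the points $x=x_0+u(y,z)+\xi+\eta$ with $z=\xi\otimes\eta$ and
$$\Xi(y,z)(\xi,-)=0=\Xi(y,z)(-,\eta).$$
For these points $\str x(c_k)=T_k(y,z)$.
\item[(b)] We have $\partial\Xi/\partial y_k=\partial T_k/\partial z$. The value of this bilinear form at the origin, restricted to $V_+^0\times V_-^0$, depends only on $c_k$. Denote it by $L_{c_k}$.
\item[(c)] As $c$ runs through all cycles, the $L_c$ span the space of bilinear forms on $V_+^0\times V_-^0$.
\end{itemize}
\end{lem}

\begin{proof}
Since $\partial f/\partial u$ vanishes at $u(y,z)$, the partial derivatives of $\bar f$ are those of $f$. Now (a) follows from Lemma \ref{slice}(b). The equality in (b) is the symmetry of second derivatives.

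Let $\xi\in V_+^0$ and $\eta\in V_-^0$. Since $\alpha^2=\beta^2=0$, part (a) shows that
$$x=x_0+u(0,\alpha\beta\,\xi\otimes\eta)+\alpha\xi+\beta\eta$$
is a deformation over $A$ for $W$, and that $\str x(c_k)=\alpha\beta L_{c_k}(\xi,\eta)$. This deformation does not depend on the chosen cycles, which proves (b). Part (c) now follows from Proposition \ref{detect}(b).
\end{proof}

\begin{cor}\label{witness}
Suppose that $Q_P$ has a loop or a cycle of length two. Then there are a set $J$ of at most two vertices, a deformation $x$ of $\coprod_{j\in J}X_j$ over $A$, and a cycle $c$ with $\str x(c)\ne0$.
\end{cor}

\begin{proof}
If there is a loop, use Proposition \ref{detect}(a). Otherwise use the deformations in the last proof.
\end{proof}

\subsection{Generic potentials}
For a generic potential, every nilpotent dg module survives when a coefficient is moved.

\begin{lem}\label{move}
Let $W$ be generic, let $c$ be a cycle, and let $\Sigma$ be a finite subset of $K$. There are a subfield $K_1$ of $K$, containing $\Sigma$ and the coefficients of $W$, and a ring homomorphism $\psi\colon K_1\to K[[t]]$ lifting the inclusion, such that $\psi(W)=W+yc$ with $0\ne y\in tK[[t]]$.
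\end{lem}

\begin{proof}
Let $K_0\subseteq K$ be the algebraic closure of the field generated by the coefficients other than $w_c$, and put $K_1=K_0(w_c,\Sigma)$. This is the function field of a smooth irreducible affine variety over $K_0$, on which $w_c$ is a non-constant regular function. The inclusion $K_1\subseteq K$ is a $K$-point of the variety. Choose a formal arc through this point on which $w_c$ is not constant. The arc sends non-zero regular functions to units of $K[[t]]$, so it defines $\psi$.
\end{proof}

\begin{prop}\label{generic}
If $W$ is generic, then $Q_P$ has no loops and no cycles of length two.
\end{prop}

\begin{proof}
Fix a cycle $c$. In each application of Lemma \ref{move} we write $y=y_qt^q+\cdots$ with $y_q\ne0$.

Let $x_0=X_i$. Applying $\psi$ to the matrix entries of $x_0$ gives a nilpotent deformation for $W+yc$. By Lemma \ref{slice}(c), there is then a deformation $x_0+\sum_{r\ge1}t^r\xi_r$ in the slice on which all cycles have supertrace zero.

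Suppose that $r<q$ and $\xi_1=\dots=\xi_{r-1}=0$. The coefficient of $t^r$ in the critical point equation shows that $\xi_r\in V^0$. The coefficient of $t^r$ in the supertraces gives $L_{c'}(\xi_r)=0$ for all cycles $c'$. Hence $\xi_r=0$ by \eqref{span}. So all $\xi_r$ with $r<q$ vanish. The coefficient of $t^q$ in the critical point equation, restricted to $V^0$, now reads $y_qL_c=0$. Since $c$ was arbitrary, \eqref{span} gives $V^0=0$. Thus there are no loops.

Next let $x_0=X_i\amalg X_j$ with $i\ne j$, and let $\xi\in V_+^0$ and $\eta\in V_-^0$. The extension $x_0+\xi$ is a nilpotent dg module. Therefore $\psi(x_0)+t\psi(\xi)$ is a triangular deformation for $W+yc$. By Lemma \ref{slice}(c) we obtain a deformation $x_0+u+\xi'$ in the slice, with $\xi'\in V_+[[t]]$ and $\xi'\equiv t\xi$ modulo $t^2$. Lemma \ref{equations}(a), for the single cycle $c$, gives $\Xi(y,0)(\xi',\eta)=0$. Since $H(\xi',\eta)=0$, the coefficient of $t^{q+1}$ in this equation is $y_qL_c(\xi,\eta)$. Thus $L_c(\xi,\eta)=0$ for all $c$, and Lemma \ref{equations}(c) shows that $\xi=0$ or $\eta=0$.
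\end{proof}

\begin{rem}
In characteristic zero there is a shorter argument. Choose a derivation of $K$ sending $w_c$ to $1$ and the other coefficients to $0$. Apply it to the equation $w(x)=0$ of Lemma \ref{value}. As $x$ is critical, the result is $\str x(c)=0$, and Corollary \ref{witness} applies.
\end{rem}

\subsection{Minimal potentials}
For a minimal potential, the cohomology of a deformation stays nilpotent.

\begin{lem}\label{noescape}
Let $W$ be minimal, and let $x$ be a deformation over $R=K[[t]]$ for a potential $W_t$ reducing to $W$. Then $\str x(c)=0$ for every cycle $c$.
\end{lem}

\begin{proof}
Let $N$ be the cohomology of $x$ modulo torsion. It is a representation of $Q$ on a finite free $R$-module, and it satisfies the relations $\partial_aW_t$. The cocycles form a saturated submodule of $M\otimes R$, so $\m^rN\subseteq tN$ for some $r$. It suffices to prove that $N$ is nilpotent, because supertraces can be computed on cohomology over $K((t))$.

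Put $D=\dim\L(W)$, and let $\L_D$ be the quotient of $RQ/\m^D$ by the $\partial_aW_t$. By Lemma \ref{min}(a), the rank of $\L_D$ is at least $D$. Let $\L'$ be the image of $RQ$ in $\End_R(N)\times\L_D$. This is a finite $R$-module. By the Artin--Rees lemma, some power of $\m$ maps into $t\L'$. Hence $\L'/t\L'$ is a quotient of $\L(W)$, and the rank of $\L'$ is at most $D$.

The kernel of the surjection $\L'\to\L_D$ is therefore torsion. It is contained in the torsion free module $\End_R(N)$, so it is zero. Thus $\m^DN=0$.
\end{proof}

\begin{prop}\label{minimal}
If $W$ is minimal, then $Q_P$ has no loops and no cycles of length two.
\end{prop}

\begin{proof}
Let $x_0=X_i$, and suppose that $0\ne\xi\in V^0$. By \eqref{span}, there are cycles $c_1,\dots,c_r$ such that the $L_{c_k}$ form a basis of the dual of $V^0$. The critical point equation on the slice, for the potential $W+\sum y_kc_k$, is given by a formal map $V\times K^r\to V^*$. Its derivative at the origin is surjective, since the image of $H|_V$ is the annihilator of $V^0$. The derivative also vanishes on $(\xi,0)$. So the equation has a solution over $K[[t]]$ congruent to $(t\xi,0)$ modulo $t^2$. By Lemma \ref{slice}(b), this is a deformation $x$. We have $\str x(c_k)\equiv tL_{c_k}(\xi)$ modulo $t^2$, which is non-zero for some $k$. This contradicts Lemma \ref{noescape}, so there are no loops.

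Let $x_0=X_i\amalg X_j$ with $i\ne j$, and suppose that there are non-zero vectors $\xi_0\in V_+^0$ and $\eta_0\in V_-^0$. Choose cycles $c_1,\dots,c_r$ such that the $L_{c_k}$ form a basis of the bilinear forms on $V_+^0\times V_-^0$. Choose complements $V_\pm^1$ of $V_\pm^0$ in $V_\pm$, and write $\Xi$ as a block matrix $(\Xi^{pq})$, where $\Xi^{pq}$ is its restriction to $V_+^p\times V_-^q$. At the origin $\Xi^{11}$ is invertible and the other blocks vanish. Put
$$\Delta=\Xi^{00}-\Xi^{01}(\Xi^{11})^{-1}\Xi^{10}.$$
Then $\partial\Delta/\partial y$ is invertible at the origin, by Lemma \ref{equations}(b).

Let $\xi=\xi_0+\xi_1$ and $\eta=\eta_0+\eta_1$, with $\xi_1\in V_+^1$ and $\eta_1\in V_-^1$, and let $z=t^2\xi\otimes\eta$. Consider the following equations in the unknowns $y,\xi_1,\eta_1$:
$$\Delta(y,z)=0,\qquad \Xi(y,z)(\xi,V_-^1)=0,\qquad \Xi(y,z)(V_+^1,\eta)=0.$$
For $t=0$ they are solved by $0$. The Jacobian matrix there is block triangular, with invertible diagonal blocks. So there is a solution with entries in $tK[[t]]$. The second equation gives $\xi_1=-\xi_0\Xi^{01}(\Xi^{11})^{-1}$, and then the first gives $\Xi(y,z)(\xi,-)=0$. Similarly $\Xi(y,z)(-,\eta)=0$.

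By Lemma \ref{equations}(a), both $x_0+u(y,z)+t\xi+t\eta$ and $x_0+u(y,0)$ are deformations for $W+\sum y_kc_k$. The supertraces of $c_k$ on them differ by
$$T_k(y,z)-T_k(y,0)\equiv t^2L_{c_k}(\xi_0,\eta_0)\pmod{t^3}.$$
This is non-zero for some $k$, which again contradicts Lemma \ref{noescape}.
\end{proof}

\section{Mutation}

It remains to compare the quivers of neighbouring silting objects. This is done by a standard calculation with the Euler form, which is valid for any potential.

\begin{prop}\label{mutate}
Let $P$ be a silting object such that $Q_P$ has no loops and no cycles of length two. Then the right and the left mutation of $P$ at any vertex $k$ exist. The new summand has class
$$[P_k']=-[P_k]+\sum_j m_j[P_j],$$
where $m_j=[b_{kj}]_+$ for the right mutation and $m_j=[-b_{kj}]_+$ for the left mutation. In both cases $B_{P'}=\mu_k(B_P)$.
\end{prop}

\begin{proof}
The object $X_k$ is perfect and lies in the heart of $P$. It is thus an iterated extension of objects of $\add P[m]$ with $m\ge0$; see \cite[Proposition 2.23]{ai}. So the simple $E$-module $\Hom(P,X_k)$ is finitely presented. Its minimal projective presentation is induced by a map
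$$\coprod_jP_j^{m_j}\to P_k,\qquad m_j=\dim\Ext^1(X_k,X_j)=[b_{kj}]_+.$$
Since $m_k=0$, this map is a minimal right $\add(P/P_k)$-approximation. This proves the first two claims for the right mutation. For the left mutation, apply the duality $\RHom(-,\G)$, and note that $\G^{\op}$ is the Ginzburg algebra of the opposite quiver with potential.

The classes $[X_j]$ form the basis of $K_0(\D)$ dual to the $[P_j]$. The simple objects $X'_j$ belonging to $P'$ therefore satisfy
$$[X_k']=-[X_k],\qquad [X_j']=[X_j]+m_j[X_k]\quad(j\ne k).$$
By the Calabi--Yau property, the Euler form $\chi$ of $\D$ is skew-symmetric, and $b_{ij}=-\chi(X_i,X_j)$ for every silting object. Hence row and column $k$ change sign, and the other entries become $b_{ij}+m_ib_{kj}+m_jb_{ik}$. For either choice of the $m_j$, this is the mutation formula.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Part (a) is given by Propositions \ref{generic} and \ref{minimal}. Part (b) follows from (a) and Proposition \ref{mutate}.
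\end{proof}

\section{Connections to cluster algebras}

\subsection{Seeds and exchange triangles}
In \cite{bmr} the mutation rule is used to match seeds with cluster tilting objects. By Corollary \ref{cluster}, any cluster tilting object can now serve as the initial seed.

\begin{cor}
Let $Q$ and $W$ be as in Corollary \ref{cluster}, and let $T$ be any cluster tilting object of $\C$. Apply the same sequence of mutations to $T$ and to a seed with the quiver of $T$. Then the resulting object $T'$ and the resulting seed have the same matrix $(b'_{ij})$. The two exchange triangles of $T'_k$ have middle terms
$$\coprod_j(T'_j)^{[b'_{jk}]_+}\qquad\text{and}\qquad\coprod_j(T'_j)^{[-b'_{jk}]_+},$$
which correspond to the two monomials of the exchange relation at $k$.
\end{cor}

\begin{proof}
The first claim follows from Corollary \ref{cluster} by induction. The middle terms are the minimal left and right $\add(T'/T'_k)$-approximations of $T'_k$. They depend only on $\End(T')$, and were computed in the proof of Proposition \ref{mutate}.
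\end{proof}

\subsection{Comparison of mutation classes}
We now prove Theorem \ref{example}, so let $K$ have characteristic zero. The \emph{Markov quiver} has arrows $a_1,a_2\colon1\to2$, $b_1,b_2\colon2\to3$ and $c_1,c_2\colon3\to1$. Give it the potential
$$W_0=c_1b_1a_1+c_2b_2a_2-\sigma,\qquad\sigma=c_2b_1a_2c_1b_2a_1.$$
Its Jacobian algebra $\L_0$ satisfies $\m^7=0$ and $\dim e_i\L_0e_j=4$ for all $i,j$; see \cite{la,p2}.

Let $Q'$ be the quiver obtained from the Markov quiver by adding arrows $4\to1\to5$ and four arrows $5\to4$. The vector $(4,4,4,1,1)$ lies in the kernel of its matrix. It therefore defines a grading of the cluster algebra of $Q'$ in which all cluster variables are homogeneous.

\begin{lem}\label{degrees}
Every cluster of this algebra contains at most two variables of degree zero.
\end{lem}

\begin{proof}
We use the $g$-vectors of \cite{fz4}. If the initial seed has degrees $d_i$, a variable with $g$-vector $g$ has degree $\sum d_ig_i$. By \cite[Theorem 1.7]{dwz2}, the $g$-vectors of a cluster are linearly independent, and mutating the initial seed at $k$ changes them by
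$$g'_k=-g_k,\qquad g'_j=g_j+[b_{jk}]_+g_k-b_{jk}\min(g_k,0)\quad(j\ne k).$$
We also use the following result of \cite{mu,cl}. For any set $I$ of vertices, the projections to the $I$-coordinates of the $g$-vectors of a cluster lie in the $g$-vector cone of a single cluster of the full subquiver on $I$. Consequently, after suitable mutations of the initial seed at vertices in $I$, all these $I$-coordinates are non-negative.

Fix a cluster, and apply this with $I=\{4,5\}$. Under mutations at $4$ and $5$, these two vertices remain adjacent only to $1$ and to each other, by four arrows in the latter case. The Markov subquiver and its degrees do not change. The degrees $d_4$ and $d_5$ are consecutive terms of the sequence $\dots,11,3,1,1,3,11,\dots$, in which the two neighbours of each term add up to four times that term. In particular they are positive. So we reach an initial seed with $d_4,d_5>0$, for which $g_4,g_5\ge0$ for each variable in our cluster.

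The sum $g_1+g_2+g_3$ is unchanged by further mutations of the initial seed at $1$, $2$ and $3$. Taking $I=\{1,2,3\}$, we see that this sum is non-negative. Thus the degree
$$4(g_1+g_2+g_3)+d_4g_4+d_5g_5$$
vanishes only if $g_1+g_2+g_3=g_4=g_5=0$. These equations define a plane, which contains at most two of the $g$-vectors.
\end{proof}

\begin{proof}[Proof of Theorem \ref{example}]
Let $Q$ be obtained from the Markov quiver by adding arrows
$$p\colon5\to1,\qquad q\colon1\to4,\qquad r\colon4\to5,\qquad s\colon5\to4,$$
and let $W=W_0+rqp+(rs)^2$. The algebra $\L=\L(W)$ is defined by the relations of $\L_0$ together with
$$rq=pr=rsr=0,\qquad qp=-2srs.$$
In a non-zero path, $p$ can only occur as the first arrow and $q$ only as the last. Hence $\L$ is finite dimensional. The image $T$ of $\G$ in $\C$ has quiver $Q$, so it satisfies (b). We need two further properties of $\L$.

First, the relations show that $\zeta=rs+sr$ is central.

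Second, modulo commutators, every cycle is a linear combination of $W$ and $rs$. Indeed, cycles containing $q$ vanish, as do the higher powers of $rs$. In $\L_0$, any product of two consecutive arrows with the same index equals a path of length five. Every cycle of the Markov quiver of length three or six, other than $\sigma$, contains such a product. So all cycles of the Markov quiver are multiples of $\sigma$. Finally, $c_1b_1a_1\equiv c_2b_2a_2\equiv\sigma$, and hence $W\equiv\sigma$.

For an object $Z$ of $\per\G$ with class $\sum g_i[\G e_i]$, put $\deg Z=g_4+g_5$. We claim that \emph{if $P$ is a two-term silting object and $Q_P$ has a loop or a cycle of length two, then at least three summands of $P$ have degree zero.}

Take $J$ and $x$ as in Corollary \ref{witness}. The supertrace on $x$ vanishes on commutators and on boundaries in $\G^0$. By Lemma \ref{value} it also vanishes on $W$. The second property of $\L$ then forces $\str x(rs)\ne0$. Let $l\notin J$. Then $\RHom(P_l,x)=0$, since its reduction to $K$ is zero. Write $P_l$ as the cone of a map $P^1\to P^0$ in $\add\G$. Since $\zeta$ is central in $H^0\G$, multiplication by $\zeta$ on $P^1$ and $P^0$ extends to an endomorphism $\phi$ of $P_l$. The proof of Lemma \ref{lef} gives
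$$0=\operatorname{Lef}(\phi,x)=(\deg P_l)\,\str x(rs).$$
So $\deg P_l=0$, and the claim follows.

For $i=1,2,3$ we have $e_i\L e_4=0$, and $e_i\L e_5=(e_i\L_0e_1)p$ has dimension four and is annihilated by $rs$. So the minimal left $\add(\G e_4\amalg\G e_5)$-approximation of $\G e_i$ has the form $\G e_i\to(\G e_5)^4$. Let $P_i'$ be its cone. Then
$$P'=P_1'\amalg P_2'\amalg P_3'\amalg\G e_4\amalg\G e_5$$
is a two-term silting object, with degrees $(4,4,4,1,1)$. By the claim, its quiver has no loops and no cycles of length two. The dual basis of $K_0(\D)$ is
$$-[S_1],\quad-[S_2],\quad-[S_3],\quad[S_4],\quad[S_5]+4\big([S_1]+[S_2]+[S_3]\big).$$
Evaluating the Euler form on this basis gives $Q_{P'}=Q'$. Let $T'$ be the image of $P'$ in $\C$.

We prove (a) by induction along a sequence of mutations of $T'$. As long as there are no loops or cycles of length two, Proposition \ref{mutate} shows that the matrix and the degrees of the next two-term silting object are those of the corresponding graded seed for $Q'$. By Lemma \ref{degrees}, at most two of these degrees are zero. By the claim, the next quiver again has no loops and no cycles of length two.
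\end{proof}

\end{document}
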